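\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\mathcal O}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf The optimal resonance free strip for star-shaped obstacles\\
and ratios of Macdonald functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that, on the line $\RE z=-1$, a M\"obius transform of the ratio
$K_{\nu+1}/K_\nu$ of Macdonald functions of positive integer order stays in
a fixed disc. We apply this to an obstacle in $\R^n$ which is star-shaped
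about a point and lies within distance $\rho$ of it. Ralston's lower bound
$1/\rho$ for the widths of the Dirichlet resonances, known for odd $n$,
is shown to hold on the principal sheet for every even $n\ge4$.
We also show that the bound is optimal for every $n\ge3$, and that it
remains optimal when $\rho$ is replaced by the diameter.
\end{abstract}

\section{Introduction}

The exponentially damped parts of a wave reflected by a bounded obstacle
$\Ob\subset\R^n$ are described by the resonances of $\Ob$. These are the
poles of the continuation of the Dirichlet resolvent $(-\Delta+z^2)^{-1}$
from $\RE z>0$. For the unit ball they are the zeros of the Macdonald
functions $K_{\ell+n/2-1}$, $\ell\ge0$. We write $\beta(\Ob)$ for the
infimum of the widths $-\RE z$ of the resonances. In even dimensions the
resolvent has a branch point at $0$, and the infimum is taken over the
principal sheet $|\arg z|<\pi$.

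For star-shaped obstacles in $\R^3$ the positivity of $\beta(\Ob)$ is due
to Lax, Morawetz and Phillips \cite{LMP}, and Morawetz \cite{Mo} gave an
explicit lower bound depending only on the size of $\Ob$.
Ralston \cite{Ra} proved that, if $n\ge3$ is odd, $\Ob$ is star-shaped
about $x_0$ and $\rho=\max_{x\in\Ob}|x-x_0|$, then
\begin{equation}\label{1.1}
\beta(\Ob)\ge1/\rho .
\end{equation}
Hintz and Zworski \cite{HZ1,HZ2} revisited these results, studied their
hyperbolic analogues and emphasized that the ball attains \eqref{1.1}
when $n=3$ or $5$.

As far as we know, two questions have remained open. The first is whether
\eqref{1.1} holds for even $n$. Ralston's proof relies on the unitarity of
the scattering matrix for frequencies of both signs, which fails in even
dimensions (cf. \cite{CH}). The second is the value of the best constant
when $n\ne3,5$, where the ball does not attain \eqref{1.1}.

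This article answers both questions. We prove that, for every $n\ge3$,
\begin{equation}\label{1.2}
\inf\rho\,\beta(\Ob)=\inf\,\diam(\Ob)\,\beta(\Ob)=1,
\end{equation}
the infima being taken over all smooth star-shaped obstacles.
The statement on the diameter is new also for $n=3$. Ralston's bound is
sometimes quoted as $\beta(\Ob)\ge2/\diam(\Ob)$ (cf. \cite{HZ1}), which is
equivalent to \eqref{1.1} for centrally symmetric obstacles.
By \eqref{1.2}, this form is false in general. The plane is not covered
by our results.

The passage from odd to even dimensions rests on an idea of Hamana and
Matsumoto \cite{HM}. They decomposed $K_{\nu+1}/K_\nu$ into a sum over the
zeros of $K_\nu$ and an integral along the cut whose density has one sign,
and so carried a formula for the Wiener sausage from odd to even
dimensions. For integer orders the decomposition goes back to \cite{ZT}.
Here the sign and the mass of the density confine the ratio to a disc, and
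this confinement replaces unitarity. The comparison of a resonant state
with a solution of real frequency is modelled on \cite{Ra}.

Our examples imitate a waveguide with an open end operated near its
cut-off frequency, a device familiar from the theory of open resonators
\cite{We}. The cut-off is produced by a potential of the repulsive type
considered by Lax and Phillips \cite{LP}. The potential is then replaced
by many thin needles, by the method of Rauch and Taylor \cite{RT} and
Cioranescu and Murat \cite{CM}.

Section 2 contains the inequality for $K_{\nu+1}/K_\nu$, and Section 3
deduces \eqref{1.1} for even $n\ge4$. In Section 4 we find a resonance of
the model with a potential. In Section 5 we approximate the model by
obstacles and complete the proof of \eqref{1.2}.

\section{A disc containing the ratios of Macdonald functions}

Let $D=\mathbb C\setminus(-\infty,0]$. For $\nu\ge1/2$ we put $m=\nu+1/2$
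and consider the meromorphic functions
\[
y_\nu(z)=\frac{K_{\nu+1}(z)}{K_\nu(z)}-1,\qquad
U_\nu(z)=\frac m{y_\nu(z)}-z,\qquad z\in D.
\]
For real $p<q$ let $\mathbb D(p,q)$ be the open disc having the interval
$(p,q)$ as a diameter.

\begin{thm}\label{T2.1}
Let $\nu\ge1$ be an integer, $a>0$ and $z=-1+ia$. Then
\begin{equation}\label{2.1}
U_\nu(z)\in\mathbb D(1-m,1).
\end{equation}
Equivalently, $K_\nu(z)\ne0$ and
\begin{equation}\label{2.2}
\Bigl|1-\frac{ia}m\,y_\nu(z)\Bigr|^2+\RE y_\nu(z)<0.
\end{equation}
\end{thm}

To see the equivalence, put $\eta=1/y_\nu=(U_\nu+z)/m$. Then \eqref{2.1}
reads $|\eta-ia/m|^2+\RE\eta<0$. This forces $\eta\ne0$, so that
$K_\nu(z)\neq0$, because $K_\nu$ and $K_{\nu+1}$ have no common zero.
Multiplication by $|y_\nu|^2$ gives \eqref{2.2}.

We need three lemmas. The first is the case of order $-1$ of
\cite[Theorem 2.1]{HM}, together with \cite[Remark 6.4]{HM}.

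\begin{lemma}\label{L2.2}
Let $G(x)=K_1(x)^2+\pi^2I_1(x)^2$. For $z\in D$ we have
\[
1-\frac{K_0(z)}{K_1(z)}=\int_0^\infty\frac{dx}{x(x+z)G(x)},\qquad
\int_0^\infty\frac{dx}{xG(x)}=\frac12 .
\]
\end{lemma}

\begin{lemma}\label{L2.3}
Let $z=-1+ia$, $a>0$, and suppose that $U=U_1(z)$ is finite and non-zero.
Then
\begin{equation}\label{2.3}
-\IM U\ge\frac{4a}{1+a^2}\,|U|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $q=1-K_0(z)/K_1(z)$. By Lemma \ref{L2.2} and the Schwarz inequality,
$q\ne0$ and
\[
|q|^2\le\frac12\int_0^\infty\frac{dx}{x|x+z|^2G(x)}=-\frac{\IM q}{2a}.
\]
Hence $\IM(1/q-2z)\ge0$. The relation $K_2=K_0+2K_1/z$ gives
$q=2/z-y_1$, and $y_1=3/\{2(U+z)\}$. Therefore
\[
\frac1q-2z=-6\Bigl(\frac4z+\frac1U\Bigr)^{-1}.
\]
It follows that $\IM(4/z+1/U)\ge0$, which is \eqref{2.3}.
\end{proof}

\begin{lemma}\label{L2.4}
We have
\begin{align}
-\frac m{U_{\nu+1}}&=\frac{2m+1}z+\frac{m+1}{U_\nu+m},\label{2.4}\\
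U_\nu'&=m-1+2U_\nu+\frac2z\,U_\nu(U_\nu+m).\label{2.5}
\end{align}
\end{lemma}

\begin{proof}
By the recurrence formulae for $K_\nu$ (cf. \cite[p.79]{Wa}), the ratio
$Y_\nu=K_{\nu+1}/K_\nu$ satisfies
\[
Y_{\nu+1}=\frac{2m+1}z+\frac1{Y_\nu},\qquad
Y_\nu'=Y_\nu^2-\frac{2m}zY_\nu-1 .
\]
It suffices to substitute $Y_\nu=1+m/(U_\nu+z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2.1}]
We begin with $\nu=1$. Writing $U=U_1(-1+ia)$, we have to show that
$|U-1/4|<3/4$ for all $a>0$.

As $a\downarrow0$, the left hand side of \eqref{2.2} tends to the real
part of $K_2/K_1$ at $-1+i0$. By the formula
$K_\nu(xe^{i\pi})=e^{-i\pi\nu}K_\nu(x)-i\pi I_\nu(x)$
(cf. \cite[p.80]{Wa}), this limit is
\[
\frac{\pi^2I_1(1)I_2(1)-K_1(1)K_2(1)}{G(1)}.
\]
It is negative, since $I_1(1)<0.57$, $I_2(1)<0.14$, $K_1(1)>0.6$ and
$K_2(1)>1.6$. Thus the claim holds for small $a$.

Suppose that it fails, and let $a>0$ be the first point of failure.
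There $U=\frac14+\frac34e^{i\vartheta}$ for some real $\vartheta$, and
$\frac d{da}|U-\frac14|\ge0$. Since
$|U|^2=\frac58+\frac38\cos\vartheta$, Lemma \ref{L2.3} gives
\begin{equation}\label{2.6}
-\sin\vartheta\ge\frac a{1+a^2}\Bigl(\frac{10}3+2\cos\vartheta\Bigr)>0 .
\end{equation}
On the other hand, \eqref{2.5} with $m=3/2$ yields
\[
e^{-i\vartheta}U_1'(z)=\Bigl(e^{-i\vartheta}+\frac32\Bigr)\Bigl(1+\frac2z\Bigr)
+\frac{9i\sin\vartheta}{4z}.
\]
As $\frac d{da}|U-\frac14|=-\IM\{e^{-i\vartheta}U_1'(z)\}$, we obtain from
\eqref{2.6}
\[
(1+a^2)\frac d{da}\Bigl|U-\frac14\Bigr|
=a(3+2\cos\vartheta)+\Bigl(a^2+\frac54\Bigr)\sin\vartheta\le-\frac a3 .
\]
This contradiction proves \eqref{2.1} for $\nu=1$.

Assume now that \eqref{2.1} holds for $\nu$. Then $U_\nu+m$ lies in
$\mathbb D(1,m+1)$, and this disc is invariant under $X\mapsto(m+1)/X$.
Moreover $|1/z+1/2|=1/2$ because $\RE z=-1$. Hence
\[
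\Bigl|\frac{m+1}{U_\nu+m}-\frac m2-1\Bigr|<\frac m2,\qquad
\Bigl|\frac{2m+1}z+m+\frac12\Bigr|=m+\frac12 .
\]
By \eqref{2.4}, $X=-m/U_{\nu+1}$ satisfies $|X+(m-1)/2|>(m+1)/2$, that is,
it lies outside the closure of $\mathbb D(-m,1)$. The map $X\mapsto-m/X$
interchanges the exterior and the interior of this disc. Thus
$U_{\nu+1}\in\mathbb D(-m,1)$, which is \eqref{2.1} for $\nu+1$.
\end{proof}

\begin{remark}\label{R2.5}
Since $U_{1/2}=0$, the same induction shows that $U_\nu(-1+ia)$ lies in
the closure of $\mathbb D(1-m,1)$ for all half-integers $\nu\ge1/2$ and all
real $a$. For $\nu=0$, the inequality \eqref{2.2} fails when $a$ is small.
This is why we do not treat the plane.
\end{remark}

\section{The resonance free strip}

An obstacle is the closure of a non-empty bounded open set with $C^\infty$
boundary and connected exterior. A set is star-shaped about $x_0$ if it
contains the segment joining $x_0$ to each of its points. Let $B$ be the
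open unit ball and $S$ its boundary. The inner product and the norm of
$L^2(S)$ are written $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_S$.
For a function $g$ on $S$, we denote by $g_\ell$ its component in the
spherical harmonics of degree $\ell$. We put $\nu_\ell=\ell+n/2-1$ and
\[
Lg=\sum_\ell\ell g_\ell,\qquad M=L+\frac{n-1}2,\qquad
y(z)g=\sum_\ell y_{\nu_\ell}(z)g_\ell .
\]
Thus $M$ acts on $g_\ell$ as the number $m=\nu_\ell+1/2$.

A function $w$ is called outgoing at $z$ if, for large $r=|x|$, each
$w(r\,\cdot)_\ell$ is $r^{1-n/2}K_{\nu_\ell}(zr)$ times a fixed spherical
harmonic. We recall that $z\in D$ is a resonance if and only if there is a
non-zero outgoing solution of $\Delta w=z^2w$ in $\R^n\setminus\Ob$ which
vanishes on $\partial\Ob$, and that all resonances have $\RE z<0$
(cf. \cite[Chapter 4]{DZ}). The usual spectral parameter is $\lambda=iz$.

\begin{thm}\label{T3.1}
Let $n\ge4$ be even. If the obstacle $\Ob$ is star-shaped about $x_0$ and
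contained in $\{|x-x_0|\le\rho\}$, then every resonance $z\in D$ of $\Ob$
satisfies $\RE z\le-1/\rho$.
\end{thm}

In the next two lemmas $\Ob\subset B$ is star-shaped about $0$ and
$\Omega=B\setminus\Ob$. The inner product and the norm of $L^2(\Omega)$ are
written $(\cdot,\cdot)$ and $\|\cdot\|$. For smooth $u,v$ vanishing on
$\partial\Ob$ we set
\[
\mathcal D(u,v)=(\nabla u,\nabla v)-\langle Lu,v\rangle,\qquad
\mathcal D(u)=\mathcal D(u,u).
\]
Extending $u$ by zero and using the Dirichlet principle in $B$, we see
that $\mathcal D(u)\ge0$. If $\Delta u=z^2u$, Green's formula gives
\begin{equation}\label{3.1}
\mathcal D(u,v)+z^2(u,v)=\langle\partial_ru-Lu,v\rangle .
\end{equation}

\begin{lemma}\label{L3.2}
Let $a>0$ and $t\in C^\infty(S)$. There exists
$\psi\in C^\infty(\overline\Omega)$ such that
\begin{equation}\label{3.2}
\Delta\psi+a^2\psi=0,\qquad\psi|_{\partial\Ob}=0,\qquad
\partial_r\psi-L\psi-ia\psi=t\ \text{ on $S$}.
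\end{equation}
\end{lemma}

\begin{proof}
Let $Pg$ be the harmonic extension of $g$ to $B$, multiplied by a cut-off
function which is $0$ near $\Ob$ and $1$ near $S$. Then $\partial_rPg=Lg$
on $S$, and $P_1=(\Delta+a^2)P$ maps $H^s(S)$ to $H^{s+1/2}(\Omega)$.
We look for $\psi=u+Pg$ with $u\in H^2\cap H^1_0(\Omega)$ and
$g=(\partial_ru|_S-t)/ia$. The problem becomes
\[
\Delta u+a^2u+\frac1{ia}P_1(\partial_ru|_S)=\frac1{ia}P_1t .
\]
The left hand side is a compact perturbation of the isomorphism
$\Delta:H^2\cap H^1_0\to L^2$. All solutions are smooth, since $u\in H^k$
implies $\Delta u\in H^{k-1}$. It remains to prove uniqueness.
If $t=0$, then $ia\|g\|_S^2$ is real by \eqref{3.1}. Hence $\psi$ and
$\partial_r\psi$ vanish on $S$, and $\psi=0$ by unique continuation.
\end{proof}

\begin{lemma}\label{L3.3}
Let $\psi$ satisfy \eqref{3.2} and put $g=\psi|_S$. Then
\[
\mathcal D(\psi)+a^2\|\psi\|^2\le\|t\|_S^2+2\RE\langle g,Mt\rangle .
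\]
\end{lemma}

\begin{proof}
Put $h=\partial_r\psi-Lg=t+iag$. By \eqref{3.1},
$\langle h,g\rangle=\mathcal D(\psi)-a^2\|\psi\|^2$ is real.
We integrate Rellich's identity
\[
\operatorname{div}\bigl\{2\RE\bigl((x\cdot\nabla\bar\psi)\nabla\psi\bigr)
-x|\nabla\psi|^2+a^2x|\psi|^2\bigr\}=na^2|\psi|^2-(n-2)|\nabla\psi|^2
\]
over $\Omega$. The contribution of $\partial\Ob$ is
$-\int(x\cdot\mathbf n)|\partial_{\mathbf n}\psi|^2\le0$, where $\mathbf n$
is the exterior normal of $\Ob$. Since
$\|\nabla\psi\|^2=a^2\|\psi\|^2+\langle\partial_r\psi,g\rangle$, we get
\[
2a^2\|\psi\|^2\le\|\partial_r\psi\|_S^2+(n-2)\langle\partial_r\psi,g\rangle
-\langle L(L+n-2)g,g\rangle+a^2\|g\|_S^2 .
\]
Substituting $\partial_r\psi=h+Lg$ and adding $\langle h,g\rangle$ to both
sides, we obtain
\[
\mathcal D(\psi)+a^2\|\psi\|^2\le\|h\|_S^2+a^2\|g\|_S^2+2\RE\langle h,Mg\rangle .
\]
Finally $\|h\|_S^2+a^2\|g\|_S^2=\|t\|_S^2$ because $\langle h,g\rangle$ is
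real, and $\RE\langle h,Mg\rangle=\RE\langle t,Mg\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3.1}]
Suppose that there is a resonance in $D$ of width less than $1/\rho$.
After a translation, a dilation and possibly a complex conjugation, we may
assume that $x_0=0$, that $\Ob\subset B$, and that the resonance is
$\zeta=-1+ia$ with $a>0$.

Let $w$ be a corresponding outgoing solution, and put $F=\zeta w|_S$ and
$y=y(\zeta)$. The orders $\nu_\ell$ are positive integers, so
$K_{\nu_\ell}(\zeta)\ne0$ by Theorem \ref{T2.1}. Hence $F\ne0$, by unique
continuation. From $zK_\nu'=\nu K_\nu-zK_{\nu+1}$ we get
\begin{equation}\label{3.3}
\partial_rw-Lw=-(1+y)F\quad\text{on $S$}.
\end{equation}
In particular $yF$ is smooth. We apply \eqref{3.1} with $u=v=w$, multiply
by $\bar\zeta$ and take real parts. This gives
\begin{equation}\label{3.4}
\mathcal D(w)+|\zeta|^2\|w\|^2=\|F\|_S^2+\RE\langle yF,F\rangle .
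\end{equation}

Let $\psi$ be the solution of \eqref{3.2} with $t=-iaM^{-1}yF$, and put
$g=\psi|_S$. By \eqref{3.1} and \eqref{3.3},
\begin{align*}
\mathcal D(\psi,w)+(ia)^2(\psi,w)&=\langle t+iag,w\rangle,\\
\mathcal D(\psi,w)+\bar\zeta^{\,2}(\psi,w)&=-\langle g,(1+y)F\rangle .
\end{align*}
We multiply these identities by $\bar\zeta$ and $ia$, respectively, and add
them. Since $ia+\bar\zeta=-1$, the result is
\begin{equation}\label{3.5}
-\mathcal D(\psi,w)-ia\bar\zeta\,(\psi,w)
=\langle t,F\rangle+\langle g,ia\,yF\rangle .
\end{equation}

Consider the non-negative quantity
\[
Q=\mathcal D(\psi-w)+\|ia\psi-\zeta w\|^2 .
\]
Expanding it and using Lemma \ref{L3.3}, \eqref{3.4} and \eqref{3.5}, we
obtain
\[
Q\le\|t+F\|_S^2+\RE\langle yF,F\rangle+2\RE\langle g,Mt+ia\,yF\rangle .
\]
The last term vanishes by the choice of $t$. Therefore
\[
Q\le\sum_{\ell=0}^\infty\biggl\{\Bigl|1-\frac{ia\,y_{\nu_\ell}(\zeta)}
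{\nu_\ell+1/2}\Bigr|^2+\RE y_{\nu_\ell}(\zeta)\biggr\}\|F_\ell\|_S^2 .
\]
The right hand side is negative by \eqref{2.2}. This is a contradiction.
\end{proof}

\begin{remark}\label{R3.4}
For odd $n\ge3$, the argument recovers Ralston's theorem in the form
\eqref{1.1}. If $a>0$, Remark \ref{R2.5} gives $Q=0$. Hence
$ia\psi=\zeta w$, which is impossible since $\zeta^2\ne-a^2$. If $a=0$, then
for each $\ell$ either $y_{\nu_\ell}(-1)\le-1$, or $K_{\nu_\ell}(-1)=0$ and
$F_\ell=0$. This contradicts \eqref{3.4}.
\end{remark}

\begin{remark}
Theorem \ref{T3.1} does not extend to the other sheets. On the next sheet,
$K_\nu$ with integer $\nu$ has zeros whose real parts tend to
$-\frac12\log2$ (cf. \cite[\S10.21(ix)]{DLMF}).
\end{remark}

\section{A resonator with a repulsive potential}

From now on $n\ge3$ is of either parity. Let $A$ be a compact set and let
$V\ge0$ have compact support. We call $z\in D$ a resonance of $(A,V)$ if
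$(-\Delta+V+z^2)u=0$ has a non-zero outgoing solution in $\R^n\setminus A$
which belongs locally to $H^1_0(\R^n\setminus A)$.

Fix $e\in S$ and $0<\gamma<1$. For large $N$, let $\Gamma\subset S$ be the
open cap with centre $e$ and geodesic radius $N^{-5/6}$. We put
\begin{gather*}
\mathcal K=\{r\theta\,;\,r>0,\ \theta\in\Gamma\},\qquad
\mathcal C=\mathcal K\cap B,\\
A_N=\overline B\setminus\mathcal K,\qquad
V_N(x)=N^2(|x|^{-2}+\gamma)1_{\mathcal C}(x).
\end{gather*}
Thus $A_N$ is a ball with a narrow conical cavity, which carries the
potential.

\begin{prop}\label{P4.1}
For all large $N$, the pair $(A_N,V_N)$ has a resonance $z_N\in D$ such
that $\RE z_N\to-1/(1+\gamma)$ as $N\to\infty$.
\end{prop}

A solution in the exterior of $B$ is outgoing if and only if
$-\partial_ru=\Lambda(z)u$ on $S$, where $\Lambda(z)$ multiplies the
component of degree $\ell$ by
\[
\Lambda_\ell(z)=zK_{\nu_\ell+1}(z)/K_{\nu_\ell}(z)-\ell ,
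\]
provided that no denominator vanishes. The following is a standard
consequence of Hankel's expansion for bounded order and Olver's uniform
expansions for large order (\cite{Ol}, \cite[\S10.20]{DLMF}).

\begin{lemma}\label{L4.2}
Let $z=ia+s$ with $|s|\le1$. As $a\to\infty$, we have
$K_{\nu_\ell}(z)\ne0$ and
\[
\Lambda_\ell(z)=(\nu_\ell^2-a^2)^{1/2}+o(a+\ell)
\]
uniformly in $\ell$ and $s$. Here the square root is
$i(a^2-\nu_\ell^2)^{1/2}$ if $\nu_\ell<a$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P4.1}]
Let $\kappa_1<\kappa_2$ be the first two Dirichlet eigenvalues of $\Gamma$,
and let $\phi$ be the normalized first eigenfunction, extended by zero.
The numbers $N^{-5/3}\kappa_1$ and $N^{-5/3}\kappa_2$ converge to the first
two Dirichlet eigenvalues of the unit ball of $\R^{n-1}$, which are
distinct. Put $\mu=(N^2+\kappa_1+\nu_0^2)^{1/2}$, let
$j=\mu+O(\mu^{1/3})$ be the first positive zero of $J_\mu$, and put
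$a=(j^2+\gamma N^2)^{1/2}$. Then
\begin{equation}\label{4.1}
j^2=N^2+\kappa_1+O(N^{4/3}),\qquad a/j\to\sqrt{1+\gamma}.
\end{equation}
We take $z=ia+s$, where $s$ runs over a small fixed closed disc centred at
$-1/(1+\gamma)$ and contained in $0<|s|<1$. All estimates below are uniform
in $s$, and $c$ denotes positive constants independent of $N$.

Let $X$ be the space of functions in $H^1(\mathcal C)$ which vanish on the
lateral boundary, extended by zero to $B$. By Hardy's inequality, the form
\[
q(u,v)=\int_{\mathcal C}\{\nabla u\cdot\nabla\bar v+(V_N+z^2)u\bar v\}\,dx
+\langle\Lambda(z)u,v\rangle
\]
is bounded on $X$. It suffices to find $u\ne0$ with $q(u,\cdot)=0$.
We write $X=X_1\oplus X_2$, where $X_1$ consists of the functions
$f(r)\phi(\theta)$ and $X_2$ of the functions orthogonal to $\phi$ for
almost every $r$. The integral in $q$ does not couple $X_1$ and $X_2$.

We first treat $X_1$. Let $\omega=(-z^2-\gamma N^2)^{1/2}$, so that
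$\omega=j-i\sqrt{1+\gamma}\,s+o(1)$. The function
$f(\tau)=J_\mu(j+\tau)/J_\mu'(j)$ solves
\[
f''+\frac{f'}{j+\tau}+\Bigl(1-\frac{\mu^2}{(j+\tau)^2}\Bigr)f=0,\qquad
f(0)=0,\quad f'(0)=1 .
\]
Since $j/\mu\to1$, we have $f(\tau)\to\tau$ locally uniformly in
$\mathbb C$. Hence $J_\mu(\omega)\ne0$, and
$u_1=r^{-\nu_0}J_\mu(\omega r)\phi/J_\mu(\omega)$ solves the equation in
$\mathcal C$. On $S$ it satisfies $u_1=\phi$ and
$\partial_ru_1=\mathcal N\phi$, where
\begin{equation}\label{4.2}
\mathcal N=\frac{\omega J_\mu'(\omega)}{J_\mu(\omega)}-\nu_0
=\frac{ia}{(1+\gamma)s}+o(N).
\end{equation}

Next let $v\in X_2$. With norms taken in $L^2(\mathcal C)$, we have
$\|\nabla v\|^2\ge\kappa_2\|v\|^2$. By \eqref{4.1},
$V_N-a^2\ge-\kappa_1-O(N^{4/3})$ in $\mathcal C$, and $z^2+a^2=O(N)$.
Therefore the integral in $q(v,v)$, multiplied by $e^{-i\pi/4}$, has real
part at least $c\|\nabla v\|^2$. Lemma \ref{L4.2} gives
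\[
\RE\{e^{-i\pi/4}\Lambda_\ell(z)\}=2^{-1/2}|\nu_\ell^2-a^2|^{1/2}+o(N+\ell).
\]
We also have $\|\nabla v\|^2\ge\langle Lv,v\rangle$ and
$\nu_\ell+|\nu_\ell^2-a^2|^{1/2}\ge a$. Consequently, for large $N$,
\begin{equation}\label{4.3}
\RE\{e^{-i\pi/4}q(v,v)\}\ge c\bigl(\|\nabla v\|^2+N\|v\|_S^2\bigr).
\end{equation}

By the Lax--Milgram theorem there is a unique $u_2\in X_2$, holomorphic in
$s$, such that
\[
q(u_2,v)=-q(u_1,v)=-\langle(\Lambda(z)-ia)\phi,v\rangle,\qquad v\in X_2 .
\]
Since $|(\nu_\ell^2-a^2)^{1/2}-ia|\le\nu_\ell$ and
$\|L\phi\|_S^2\le\kappa_1=o(N^2)$, Lemma \ref{L4.2} shows that
\[
\|(\Lambda(z)-ia)\phi\|_S=\|(\Lambda(z)-ia)^*\phi\|_S=o(N).
\]
Hence $\|u_2\|_S=o(1)$ by \eqref{4.3}.

The function $u=u_1+u_2$ is non-zero and $q(u,\cdot)$ vanishes on $X_2$.
It vanishes on $X_1$ as well if
\[
\mathcal N+\langle\Lambda(z)\phi,\phi\rangle
+\langle(\Lambda(z)-ia)u_2,\phi\rangle=0 .
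\]
Divided by $ia$, the left hand side is holomorphic in $s$ and converges
uniformly to $1/\{(1+\gamma)s\}+1$, by \eqref{4.2} and the last two
estimates. Hurwitz's theorem provides a zero tending to $-1/(1+\gamma)$.
\end{proof}

\section{Optimality of the constant}

In this section we replace the potential $V_N$ by needles issuing from the
point $x_0=-e$.

\begin{thm}\label{T5.1}
For every $n\ge3$ and $\delta>0$ there is a star-shaped obstacle
$\Ob\subset\R^n$ with a resonance $z\in D$ such that
$-\RE z<(1+\delta)/\diam(\Ob)$.
\end{thm}

Since $\rho\le\diam(\Ob)$, this theorem, Theorem \ref{T3.1} and Ralston's
theorem together give \eqref{1.2}.

We fix $N$ so large that $\RE z_N>-1$ and $\cos(N^{-5/6})\ge\gamma$, and
then $R>1$ such that $R\RE z_N>-1$. Let $B_R=RB$ and $S_R=RS$. A non-empty
compact subset of $B_R$ is called admissible if it is star-shaped about
$x_0$. The potentials below vanish outside a compact subset of $B_R$ and
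satisfy $0\le V\le C(|x|^{-2}+|x-x_0|^{-2})$.

For $F\in H^{-1}(\R^n)$, let $\mathcal G_{A,V}F\in H^1_0(\R^n\setminus A)$
be the solution of $(-\Delta+V+1)u=F$ in $\R^n\setminus A$. We set
\[
T_{A,V}=\iota\,\mathcal G_{A,V}\,\iota^*,
\]
where $\iota:H^1(\R^n)\to L^2(B_R)\oplus L^2(S_R)$ is the restriction map.
The operators $\mathcal G_{A,V}$ are uniformly bounded and $\iota$ is
compact. Hence weak convergence of $\mathcal G_{A,V}F$ for every $F$
implies norm convergence of $T_{A,V}$. Let $\mathcal T$ be the norm closure
of the set of all $T_{\Ob,0}$, where $\Ob$ is an admissible obstacle.

We need two lemmas. The first is the construction of \cite{CM}, carried out
on the sphere.

\begin{lemma}\label{L5.2}
Let $c>0$. For small $\varepsilon>0$ there are a finite union
$E_\varepsilon\subset S$ of closed caps and a Lipschitz function
$0\le\chi_\varepsilon\le1$ vanishing on $E_\varepsilon$ with the following
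properties. As $\varepsilon\to0$, $\chi_\varepsilon\to1$ in $L^2(S)$ and
$|\nabla\chi_\varepsilon|^2d\theta\to c\,d\theta$ weakly. Moreover
\begin{equation}\label{5.1}
\Bigl|\int_S\nabla\chi_\varepsilon\cdot\nabla v\,d\theta-c\int_Sv\,d\theta\Bigr|
\le C\varepsilon\|\nabla v\|_S
\end{equation}
for all $v\in H^1(S)$ vanishing on $E_\varepsilon$.
\end{lemma}

\begin{proof}
Take a maximal $\varepsilon$-separated set $\{\theta_i\}$ with Voronoi cells
$Q_i$, and let $B_i\subset Q_i$ be the cap of radius $\varepsilon/2$ about
$\theta_i$. Since $\dim S\ge2$, there is a concentric closed cap
$E_i\subset B_i$ whose capacity relative to $B_i$ equals $c|Q_i|$.
Put $E_\varepsilon=\bigcup E_i$. Let $\chi_\varepsilon$ be $0$ on each
$E_i$, harmonic in $B_i\setminus E_i$, and $1$ outside $\bigcup B_i$.
Then $\int_{Q_i}|\nabla\chi_\varepsilon|^2=c|Q_i|$. This gives the weak
convergence and, by Poincar\'e's inequality in $B_i$,
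$\|1-\chi_\varepsilon\|_S\le C\varepsilon$.

By Green's formula and rotational symmetry,
$\int_{Q_i}\nabla\chi_\varepsilon\cdot\nabla v$ is $c|Q_i|$ times the mean
of $v$ over $\partial B_i$. By the trace and Poincar\'e inequalities, this
mean differs from the mean over $Q_i$ by at most
$C\varepsilon|Q_i|^{-1/2}\|\nabla v\|_{L^2(2B_i)}$. The caps $2B_i$ have
bounded overlap, so summation over $i$ gives \eqref{5.1}.
\end{proof}

\begin{lemma}\label{L5.3}
The operator $T_{A_N,V_N}$ belongs to $\mathcal T$.
\end{lemma}

\begin{proof}
In this proof $(r,\theta)$ are polar coordinates about $x_0$. We call $V$
attainable if $T_{A,V}\in\mathcal T$ for every admissible $A$.

The potential $0$ is attainable. Indeed, an admissible set has the form
$A=\{r\le p(\theta)\}$ with $p\ge0$ upper semicontinuous. Such a $p$ is a
decreasing limit of smooth positive functions $p_k$. The obstacles
$\Ob_k=\{r\le p_k(\theta)\}$ are admissible for large $k$, and the spaces
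$H^1_0(\R^n\setminus\Ob_k)$ increase to a dense subspace of
$H^1_0(\R^n\setminus A)$. Hence $T_{\Ob_k,0}\to T_{A,0}$.

Next let $V$ be attainable and bounded away from $x_0$. Let $c>0$, and let
$\Sigma$ be an admissible set whose boundary has measure zero. We show that
$V+cr^{-2}1_\Sigma$ is attainable. For admissible $A$, the set
\[
A_\varepsilon=A\cup\{x_0+r\theta\in\Sigma\,;\,r\ge0,\ \theta\in E_\varepsilon\}
\]
is admissible. Fix $F$, put $u_\varepsilon=\mathcal G_{A_\varepsilon,V}F$,
and pass to a sequence along which $u_\varepsilon$ converges weakly to some
$u\in H^1_0(\R^n\setminus A)$. For $\varphi\in C_c^\infty(\R^n\setminus A)$
we test the equation for $u_\varepsilon$ with
$\varphi\chi_\varepsilon(\theta)$, which converges weakly to $\varphi$ in
$H^1$. All terms have their obvious limits except
\[
I_\varepsilon(\varphi)=\int\varphi\,\nabla u_\varepsilon\cdot\nabla\chi_\varepsilon\,dx .
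\]
It therefore suffices to prove
\begin{equation}\label{5.2}
I_\varepsilon(\varphi)\to c\int_\Sigma r^{-2}u\varphi\,dx ,
\end{equation}
for this identifies $u$ with $\mathcal G_{A,V+cr^{-2}1_\Sigma}F$.

If the support of $\varphi$ does not meet $\Sigma$, all $u_\varepsilon$
solve the same equation near it. By Caccioppoli's inequality they converge
strongly in $H^1$ there, and $I_\varepsilon(\varphi)\to0$. If $\varphi$ is
supported in the interior of $\Sigma$, then $\varphi u_\varepsilon$ vanishes
for $\theta\in E_\varepsilon$, and
\[
I_\varepsilon(\varphi)=\int_0^\infty r^{n-3}\,dr\int_S
\nabla_\theta(\varphi u_\varepsilon)\cdot\nabla_\theta\chi_\varepsilon\,d\theta+o(1).
\]
So \eqref{5.2} follows from \eqref{5.1}. For every $\varphi$, the Schwarz
inequality and Lemma \ref{L5.2} give
$\limsup|I_\varepsilon(\varphi)|\le C\|\varphi/r\|_{L^2}$. This bound is
arbitrarily small for the part of $\varphi$ near $\partial\Sigma$, and a
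partition of unity yields \eqref{5.2} in general.

We now turn to $(A_N,V_N)$. The cone $\mathcal K$ is convex and contains
$e=-x_0$. Hence a ray from $x_0$ which enters $\mathcal K$ never leaves it,
and $A_N$ is admissible. In $\mathcal C$ we have
\[
2V_N+(x-x_0)\cdot\nabla V_N=2N^2\Bigl(\gamma-\frac{e\cdot x}{|x|^4}\Bigr)\le0,
\]
so that $r^2V_N$ is non-increasing along these rays. Therefore the sets
\[
\Sigma_\tau=A_N\cup\{x\in\overline B\cap\mathcal K\,;\,
r^2N^2(|x|^{-2}+\gamma)\ge\tau\},\qquad\tau>0,
\]
are admissible. They are semialgebraic, so their boundaries have measure
zero. By the preceding step, the potentials
\[
V^{(k)}=r^{-2}\,2^{-k}\sum_{i=1}^{4^k}1_{\Sigma_{i2^{-k}}}
\]
are attainable. They increase to $V_N$ almost everywhere outside $A_N$.
By Hardy's inequality and dominated convergence,
$\mathcal G_{A_N,V^{(k)}}F\to\mathcal G_{A_N,V_N}F$ for every $F$.
This proves the lemma.
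\end{proof}

\begin{proof}[Proof of Theorem \ref{T5.1}]
Let $D_R=\{z\in D\,;\,R\RE z>-1\}$. By Theorem \ref{T3.1} or Ralston's
theorem, applied to the ball, $K_{\nu_\ell}(Rz)\ne0$ in $D_R$ for all
$\ell$. Moreover $\Lambda_\ell(z)=\ell+n-2+O(1/\ell)$ as $\ell\to\infty$,
locally uniformly in $D$. Hence
\[
W(z)=(z^2-1)\oplus R^{-1}\{\Lambda(Rz)-\Lambda(R)\},\qquad z\in D_R,
\]
is a holomorphic family of bounded operators on $L^2(B_R)\oplus L^2(S_R)$.

A point $z\in D_R$ is a resonance of $(A,V)$ if and only if the equation in
$B_R\setminus A$ has a non-zero solution $u$ with
$-\partial_ru=R^{-1}\Lambda(Rz)u$ on $S_R$. If we extend $u$ by the decaying
solution of $\Delta u=u$ outside $B_R$, this condition becomes
$u=-\mathcal G_{A,V}\,\iota^*W(z)\iota u$. Thus $z$ is a resonance exactly
when $I+T_{A,V}W(z)$ is not invertible.

Put $T=T_{A_N,V_N}$. Since $W(1)=0$ and $D_R$ is connected, the analytic
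Fredholm theorem shows that $I+TW(z)$ is invertible on every sufficiently
small circle about $z_N$. It is not invertible at $z_N$, by Proposition
\ref{P4.1}. By Lemma \ref{L5.3} there are admissible obstacles $\Ob_k$ with
$T_k=T_{\Ob_k,0}\to T$. For large $k$, the inverses of $I+T_kW(z)$ are
uniformly bounded on the circle. If infinitely many $\Ob_k$ had no
resonance inside the circle, the maximum principle would bound the
corresponding inverses at $z_N$, and $I+TW(z_N)$ would be invertible.
Hence the $\Ob_k$ have resonances converging to $z_N$.

Since $\diam(\Ob_k)\le2R$, it remains to make $-2R\RE z_N$ smaller than
$1+\delta$. By Proposition \ref{P4.1}, this is achieved by taking $\gamma$
close to $1$, then $N$ large, and finally $R$ close to $1$.
\end{proof}

\begin{remark}
The obstacles constructed here are far from convex. We do not know the best
constants in \eqref{1.2} for convex obstacles, except that the first one is
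$1$ when $n=3$ or $5$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CH} T. J. Christiansen and P. D. Hislop,
`Some remarks on resonances in even-dimensional Euclidean scattering',
{\em Trans. Amer. Math. Soc.} 368 (2016) 1361--1385.

\bibitem{CM} D. Cioranescu and F. Murat,
`A strange term coming from nowhere',
in Topics in the Mathematical Modelling of Composite Materials
(Birkh\"auser, Boston 1997) 45--93.

\bibitem{DZ} S. Dyatlov and M. Zworski,
Mathematical Theory of Scattering Resonances
(Amer. Math. Soc., Providence 2019).

\bibitem{HM} Y. Hamana and H. Matsumoto,
`Hitting times of Bessel processes, volume of Wiener sausages and zeros of
Macdonald functions', arXiv:1302.4526.

\bibitem{HZ1} P. Hintz and M. Zworski,
`Wave decay for star-shaped obstacles in $\R^3$: papers of Morawetz and
Ralston revisited', arXiv:1703.01389.

\bibitem{HZ2} P. Hintz and M. Zworski,
`Resonances for obstacles in hyperbolic space',
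{\em Comm. Math. Phys.} 359 (2018) 699--731.

\bibitem{LMP} P. D. Lax, C. S. Morawetz and R. S. Phillips,
`Exponential decay of solutions of the wave equation in the exterior of a
star-shaped obstacle',
{\em Comm. Pure Appl. Math.} 16 (1963) 477--486.

\bibitem{LP} P. D. Lax and R. S. Phillips,
`Decaying modes for the wave equation in the exterior of an obstacle',
{\em Comm. Pure Appl. Math.} 22 (1969) 737--787.

\bibitem{Mo} C. S. Morawetz,
`On the modes of decay for the wave equation in the exterior of a
reflecting body',
{\em Proc. Roy. Irish Acad. Sect. A} 72 (1972) 113--120.

\bibitem{Ol} F. W. J. Olver,
`The asymptotic expansion of Bessel functions of large order',
{\em Philos. Trans. Roy. Soc. London Ser. A} 247 (1954) 328--368.

\bibitem{DLMF} F. W. J. Olver et al. (eds.),
NIST Handbook of Mathematical Functions
(Cambridge University Press, Cambridge 2010).

\bibitem{Ra} J. Ralston,
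`Addendum to ``The first variation of the scattering matrix''\,',
{\em J. Differential Equations} 28 (1978) 155--162.

\bibitem{RT} J. Rauch and M. Taylor,
`Potential and scattering theory on wildly perturbed domains',
{\em J. Funct. Anal.} 18 (1975) 27--59.

\bibitem{Wa} G. N. Watson,
A Treatise on the Theory of Bessel Functions, 2nd ed.
(Cambridge University Press, Cambridge 1944).

\bibitem{We} L. A. Weinstein,
Open Resonators and Open Waveguides (Golem Press, Boulder 1969).

\bibitem{ZT} M. V. Zavolzhenskii and A. Kh. Terskov,
`The zeros of the cylinder functions $K_n(z)$',
{\em U.S.S.R. Comput. Math. and Math. Phys.} 17 (1978) 192--195.

\end{thebibliography}
\end{document}
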